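\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Approximability of Routing with Multiple Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Orienteering with Multiple Time Windows, each of $n$ customers in a metric space lists the time windows in which it can be served, and we seek a route that serves as many customers as possible. An $O(\log n)$-approximation is known, while the strongest known lower bound is $\Omega(\sqrt{\log n/\log\log n})$. We show that the logarithm is essentially necessary. Unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, no algorithm has ratio $o(\log n/\log\log n)$, even in quasi-polynomial time. This holds when the metric is a line, all windows have length one, and the algorithm's vehicle is faster than the optimum's by any constant factor.

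We then turn to serving all customers with the fewest vehicles. Under the same assumption and restrictions we rule out ratio $o(\log^2 n/\log\log n)$, even on instances where one vehicle suffices. Both bounds are tight up to constant factors for quasi-polynomial time, and up to a factor $O(\log\log n)$ for polynomial time. All reductions are deterministic.
\end{abstract}

\section{Introduction}

We study vehicle routing when a customer may be available at several different times. An instance consists of a metric space, a depot, a time horizon $B$, and $n$ customers. Each customer has a site in the metric and an explicit list of closed time intervals, its \emph{windows}. A \emph{route} leaves the depot at time $0$, moves at speed at most $1$, may wait, and is back at the depot by time $B$. It \emph{serves} a customer if it is at the customer's site at some time in one of the customer's windows.

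Two problems will concern us. In \emph{Orient-MTW} we want one route that serves the largest number of distinct customers. In \emph{Fleet-MTW} we want the smallest number of routes that together serve every customer. The first problem is usually called Orienteering with Multiple Time Windows. The second is the fleet-size version of vehicle routing with multiple time windows.

A small example shows what several windows can express. Take three sites that are far apart, and some short time slots separated by long gaps. A route can choose any one site for each slot, so it colours the slots with three colours. Now pick three slots and put one customer at each site, available in exactly these slots. All three customers are served if and only if the three slots receive different colours. Repeating this for many triples encodes graph colouring and gives a constant gap. The question is how far such a gap can be amplified, given that every customer has just one site.

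\subsection{Related Work}

Most work concerns one window per customer. Bar-Yehuda, Even and Shahar \cite{BES} gave an $O(\log n)$-approximation on a line, and Bansal \emph{et al.} \cite{BBCM} gave an $O(\log^2 n)$-approximation in general metrics. When all windows have the same length, constant factors are possible \cite{BES,FW}. Recently, Zhao and Xiao \cite{ZX} determined the approximability of the one-window problem. They give an $O(\sqrt{\log n/\log\log n})$-approximation and prove a matching lower bound on ultrametrics, assuming $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$.

The algorithms for multiple windows come from submodular orienteering. The recursive greedy algorithm of Chekuri and P\'al \cite{CP} has a logarithmic ratio and runs in quasi-polynomial time. Belgi and Nutov \cite[Corollary 11]{BN} recently obtained ratio $O(\log n)$ in polynomial time, for any number of windows and even in directed graphs. Applying their algorithm repeatedly gives an $O(\log^2 n)$-approximation for Fleet-MTW.

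For general submodular rewards, a ratio of $\log^{1-\epsilon}$ is ruled out \cite{CP} by the hardness of Group Steiner Tree, due to Halperin and Krauthgamer \cite{HK}. That argument does not apply directly to Orient-MTW, because a group can be reached at many places and a customer at only one. Garg, Khanna and Kumar \cite{GKK} proved the first superconstant lower bound for Orient-MTW, namely $\Omega(\log\log n/\log\log\log n)$ on trees, by recursively amplifying a constant gap. The strongest bound before this paper is the one inherited from the one-window case \cite{ZX}. This left the approximability of Orient-MTW anywhere between roughly $\sqrt{\log n}$ and $\log n$. For Fleet-MTW we know of no earlier superlogarithmic lower bound.

\subsection{Our Results}

Write $\mathrm{QP}=\bigcup_{a}\mathrm{DTIME}(2^{(\log N)^a})$ and $\mathrm{SUBEXP}=\bigcap_{\eta>0}\mathrm{DTIME}(2^{N^\eta})$. Logarithms are base two. By a \emph{line instance} we mean an instance in which the metric is the real line, every window has length $1$, and all numbers are integers bounded by a polynomial in $n$. Our main result is the following.

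\begin{theorem}\label{thm:orient}
The following hold for Orient-MTW on line instances.
\begin{enumerate}
\item[(a)] For all sufficiently large constants $w$, it is NP-hard to approximate instances with at most $w$ windows per customer within $c\log w$. Here $c>0$ is an absolute constant.
\item[(b)] For every $\epsilon\in(0,1)$, there is no quasi-polynomial-time $(\log n)^{1-\epsilon}$-approximation unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\item[(c)] There is no quasi-polynomial-time $o(\log n/\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{enumerate}
\end{theorem}

In view of the algorithm in \cite{ZX}, multiple windows are therefore strictly harder to approximate than one window, under either assumption. For the covering problem we gain a second logarithm.

\begin{theorem}\label{thm:fleet}
The following hold for Fleet-MTW on line instances, even under the promise that one route can serve all customers.
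\begin{enumerate}
\item[(a)] For every $\epsilon\in(0,1)$, there is no quasi-polynomial-time $(\log n)^{2-\epsilon}$-approximation unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\item[(b)] There is no quasi-polynomial-time $o(\log^2 n/\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{enumerate}
\end{theorem}

For every constant $s\ge1$, both theorems remain true if the algorithm's vehicles may move at speed $s$ while the optimum is restricted to speed $1$.

The bounds in Theorems \ref{thm:orient}(c) and \ref{thm:fleet}(b) are within a factor $O(\log\log n)$ of the polynomial-time ratios quoted above. They cannot be improved as stated, because of the next theorem. It is the recursive greedy algorithm of \cite{CP} run with a larger branching factor, and we include a proof only for completeness.

\begin{theorem}\label{thm:upper}
In any metric, Orient-MTW has an $O(\log n/\log\log n)$-approximation and Fleet-MTW has an $O(\log^2 n/\log\log n)$-approximation, both running in quasi-polynomial time.
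\end{theorem}

Our reduction nests the colouring example $H$ times. Time is divided into nested blocks and the line into nested clusters, so that a route must commit to one cluster in each block. Matching time blocks to subtrees of the metric by means of a colouring problem also underlies the lower bound in \cite{ZX}. For a random customer we count, level by level, the blocks that contain one of its windows and in which the vehicle is in its cluster. A proper colouring keeps this count equal to $1$. If no colouring is close to proper, the count behaves like a critical branching process and survives $H$ levels with probability $O(1/H)$. The use of such a process to amplify a gap comes from work on Group Steiner Tree \cite{HKKSW,HK}. Our branches must all share the customer's single site, so they are not independent. The analysis we give needs only a lower bound on a variance. This handles the shared site, and it also lets us make do with $N^{O(H)}$ customers for a formula of size $N$.

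Section \ref{sec:orient} proves Theorem \ref{thm:orient}. Section \ref{sec:fleet} adds one level to the construction and proves Theorem \ref{thm:fleet}. Section \ref{sec:future} lists some questions that remain. Two technical lemmas and Theorem \ref{thm:upper} are proved in the appendix.

\section{Hardness of Orient-MTW}\label{sec:orient}

We first replace the geometry by a combinatorial problem. We then reduce graph colouring to that problem.

\subsection{Preliminaries}

\begin{definition}
A \emph{block instance} of depth $L$ consists of nonempty finite sets $X_1,\dots,X_L$ of \emph{slots}, nonempty finite sets $D_1,\dots,D_L$ of \emph{digits}, and a list of customers. A customer is a pair $(z,T)$ with $z\in D_1\times\dots\times D_L$ and $\emptyset\ne T\subseteq X_1\times\dots\times X_L$.

A \emph{block} of depth $i$ is a sequence in $X_1\times\dots\times X_i$. A \emph{plan} $\phi$ assigns a digit of $D_i$ to every block of depth $i$, for all $1\le i\le L$. The plan \emph{serves} $(z,T)$ if there is a $\tau\in T$ with $\phi(\tau_1\cdots\tau_i)=z_i$ for all $1\le i\le L$.
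\end{definition}

One should think of $z$ as the address of a site and of $T$ as a set of windows. A plan fixes the first digit of the vehicle's address for each coarse block of time, the second digit for each of its sub-blocks, and so on. The next lemma, proved in Appendix \ref{app:line}, says that routes on a line can be forced to behave in this way.

\begin{lemma}\label{lem:line}
Let $s\ge1$ be an integer and consider a block instance with $|X_i|,|D_i|\le M_i$. In polynomial time we can place its customers on the line, giving $(z,T)$ exactly $|T|$ windows of length $1$, so that the following hold.
\begin{enumerate}
\item[(a)] For every plan there is a route that serves all customers served by the plan.
\item[(b)] For every vehicle that moves at speed at most $s$, there is a plan that serves all customers served by the vehicle.
\end{enumerate}
All numbers in the instance are nonnegative integers no larger than $8\prod_{i=1}^L(8sM_i^2)$.
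\end{lemma}

Our source of hardness is a theorem of Petrank.

\begin{theorem}[\cite{Petrank}]\label{thm:colour}
There are a constant $\epsilon_0\in(0,1)$ and a polynomial-time algorithm that maps a 3SAT formula to a graph $G$ with at least one edge, with the following properties. If the formula is satisfiable, then $G$ is $3$-colourable. Otherwise, every assignment of three colours to the vertices makes at least an $\epsilon_0$ fraction of the edges monochromatic.
\end{theorem}

\subsection{The Reduction}\label{sec:reduction}

Fix a formula of size $N$ and an integer $1\le H\le N$. Let $G=(V,E)$ be the graph from Theorem \ref{thm:colour} and let $m=|E|$. We construct a block instance $\mathcal I$ of depth $H$. Every level has the digits $\{0,1,2\}$ and the slots
\[
X=V\cup E\cup\{a_0,a_1,a_2\},
\]
where $a_0,a_1,a_2$ are new elements called \emph{anchors}.

Let $q$ be the least power of two with $q\ge\max\{|X|,2m,H^3\}$, and let $\F$ be the field with $q$ elements. Identify $X$ with a subset of $\F$. To a block $\tau=\tau_1\cdots\tau_i$ we associate the polynomial
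\[
P_\tau(r)=\sum_{l=1}^i\tau_l\,r^{l-1}.
\]
The empty block has the zero polynomial. Different blocks of the same depth have different polynomials.

\paragraph{Tests.}
For each $j\in\F$ and each digit $c$ we define a set $\Gamma(j,c)\subseteq X$. Declare half of the elements of $\F$ to be \emph{anchor indices}, and for these put $\Gamma(j,c)=\{a_c\}$. Distribute the other half among the edges as evenly as possible. Each edge receives at least $\lfloor q/(2m)\rfloor\ge q/(4m)$ indices. If $j$ is given to the edge $e=xy$, put $\Gamma(j,c)=\{x,y,e\}$ for every $c$.

\paragraph{Customers.}
Let $\Omega=\F^{3H}$ and write its elements as $\omega=(r_i,\alpha_i,\beta_i)_{i=1}^H$. For $z\in\{0,1,2\}^H$ and $\omega\in\Omega$, let $T_0$ consist of the empty block. For $1\le i\le H$, let
\[
T_i=\bigl\{\tau x:\ \tau\in T_{i-1},\ x\in\Gamma(j_i(\tau),z_i)\bigr\},
\qquad\text{where}\quad j_i(\tau)=\alpha_i+\beta_iP_\tau(r_i).
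\]
Put $T(z,\omega)=T_H$, and note that $1\le|T(z,\omega)|\le3^H$. The instance $\mathcal I$ has one customer $(z,T(z,\omega))$ for every pair $(z,\omega)$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then some plan serves every customer of $\mathcal I$.
\end{lemma}
\begin{proof}
Let $\chi:V\to\{0,1,2\}$ be a proper colouring. Extend it to $X$ by setting $\chi(a_c)=c$ and giving each edge the colour missing from its two ends. Then every set $\Gamma(j,c)$ contains a slot of colour $c$. Define the plan by $\phi(\tau x)=\chi(x)$. Given a customer $(z,T(z,\omega))$, start from the empty block. In step $i$, extend the current block $\tau\in T_{i-1}$ by a slot of colour $z_i$ in $\Gamma(j_i(\tau),z_i)$. The block reached after $H$ steps shows that the customer is served.
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then every plan serves at most a fraction
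\[
\delta:=\frac{336}{\epsilon_0H}
\]
of the customers of $\mathcal I$.
\end{lemma}

Lemma \ref{lem:no} is proved in Section \ref{sec:bound}. We first derive the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:orient}]
Apply Lemma \ref{lem:line} to $\mathcal I$ with any constant $s$. There are $n=3^Hq^{3H}$ customers and $q=N^{O(1)}$, so
\[
H\le\log n=O(H\log N).
\]
Each customer has at most $3^H$ windows. All numbers are at most $8(8sq^2)^H=n^{O(1)}$, and the construction takes time $2^{O(H\log N)}$. If the formula is satisfiable, one route serves all $n$ customers. If not, no vehicle of speed $s$ serves more than $\delta n$. Hence an algorithm with ratio below $1/\delta=\Omega(H)$ decides the formula. It remains to choose $H$, and we may assume that $N$ is large.

For (a), take $H=\lfloor\log_3w\rfloor$. The reduction then runs in polynomial time.

For (b), take $H=\lceil(\log N)^{1/\epsilon}\rceil$. Then $\log n=O(H^{1+\epsilon})$, so $(\log n)^{1-\epsilon}=O(H^{1-\epsilon^2})=o(H)$. The reduction and the algorithm together take time quasi-polynomial in $N$.

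For (c), suppose the algorithm takes time $2^{O((\log S)^a)}$ on inputs of size $S$, where $a\ge1$. Fix $\eta\in(0,1)$ and take $H=\lceil N^\eta\rceil$. Since $\log\log n\ge\log H\ge\eta\log N$, we have $\log n/\log\log n=O(H/\eta)$. The ratio of the algorithm is therefore $o(H)$, and we decide the formula in time $2^{O((N^\eta\log N)^a)}$. As $\eta$ was arbitrary, 3SAT lies in $\mathrm{SUBEXP}$, and so does all of NP.
\end{proof}

\subsection{Bounding the Fraction of Customers Served}\label{sec:bound}

A critical branching process with positive variance survives $H$ generations with probability $O(1/H)$. We need a version of this classical fact that does not assume independent offspring. Its proof is in Appendix \ref{app:martingale}.

\begin{lemma}\label{lem:martingale}
Let $\kappa\in(0,1]$. Let $Z_0=1,Z_1,\dots,Z_H$ be nonnegative integer random variables adapted to a filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_H$. Suppose that for all $0\le i<H$:
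\begin{enumerate}
\item[(i)] $Z_{i+1}\le3Z_i$;
\item[(ii)] $\E[Z_{i+1}\mid\mathcal F_i]=Z_i$;
\item[(iii)] $\Var(Z_{i+1}\mid\mathcal F_i)\ge\kappa Z_i$ whenever $Z_i\le H$.
\end{enumerate}
Then $\Pr[Z_H>0]\le14/(\kappa H)$.
\end{lemma}

For the rest of this subsection, assume that the formula is unsatisfiable and fix a plan $\phi$. Let $\tau$ be a block of depth less than $H$. For $j\in\F$ and a digit $c$, define
\[
Y_\tau(j,c)=\bigl|\{x\in\Gamma(j,c):\ x\text{ is an anchor or }\phi(\tau x)=c\}\bigr|.
\]
An anchor is counted whatever the plan does with it, so $Y_\tau(j,c)=1$ for every anchor index $j$.

The next claim isolates the purpose of the anchors. It finds variance in the choice of $j$ while $c$ is held fixed. Variance arising from $c$ would not be enough, because all blocks of a customer at one level share the same digit and their deviations could cancel.

\begin{claim}\label{claim:local}
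Let $j$ and $c$ be uniform and independent. Then
\[
\E_{j,c}\,Y_\tau(j,c)=1
\qquad\text{and}\qquad
\E_c\,\Var_j\,Y_\tau(j,c)\ge\epsilon_0/12.
\]
\end{claim}
\begin{proof}
For every $j$ we have $\sum_cY_\tau(j,c)=3$. For an anchor index each term is $1$. For any other index, each of the three slots in the test is counted for exactly one $c$. This proves the first statement.

Fix $c$ and let $j'$ be an independent copy of $j$. Consider the event that $j$ is an anchor index and $Y_\tau(j',c)\ne1$, and the event with $j$ and $j'$ exchanged. They are disjoint, and on each of them $|Y_\tau(j,c)-Y_\tau(j',c)|\ge1$. Therefore
\[
\Var_jY_\tau(j,c)=\tfrac12\,\E_{j,j'}\bigl(Y_\tau(j,c)-Y_\tau(j',c)\bigr)^2\ge\tfrac12\Pr_j[Y_\tau(j,c)\ne1].
\]
The map $x\mapsto\phi(\tau x)$ colours $V$, so it makes at least $\epsilon_0m$ edges monochromatic. These edges own at least $\epsilon_0q/4$ indices. For each such index $j$, one digit occurs at least twice in the test and another does not occur. Thus $Y_\tau(j,c)\ne1$ for at least two values of $c$. It follows that $\Pr_{j,c}[Y_\tau(j,c)\ne1]\ge\frac{\epsilon_0}{4}\cdot\frac23=\frac{\epsilon_0}{6}$, which gives the second statement.
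\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:no}]
Choose $(z,\omega)$ uniformly. Let $\mathcal F_i$ be generated by $(z_l,r_l,\alpha_l,\beta_l)$ for $l\le i$. Let $A_0$ consist of the empty block, and put
\[
A_i=\bigl\{\tau x:\ \tau\in A_{i-1},\ x\in\Gamma(j_i(\tau),z_i),\ \text{and $x$ is an anchor or }\phi(\tau x)=z_i\bigr\}.
\]
Set $Z_i=|A_i|$. If the plan serves the customer through some $\tau\in T(z,\omega)$, then the prefix of $\tau$ of depth $i$ lies in $A_i$ for every $i$. It therefore suffices to bound $\Pr[Z_H>0]$. We check the hypotheses of Lemma \ref{lem:martingale}.

Condition on $\mathcal F_i$, which determines $A_i$, and write $(c,r,\alpha,\beta)$ for $(z_{i+1},r_{i+1},\alpha_{i+1},\beta_{i+1})$. Then
\[
Z_{i+1}=\sum_{\tau\in A_i}Y_\tau\bigl(\alpha+\beta P_\tau(r),\,c\bigr).
\]
Each term is at most $3$, which gives (i). For fixed $c$ and $r$, each index $\alpha+\beta P_\tau(r)$ is uniform on $\F$. By Claim \ref{claim:local} each term has expectation $1$, which gives (ii).

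For (iii), suppose $Z_i\le H$. Call $r$ \emph{good} if the values $P_\tau(r)$, $\tau\in A_i$, are distinct. There are at most $H^2/2$ pairs of blocks in $A_i$, and the polynomials of each pair agree at fewer than $H$ points. Since $q\ge H^3$, the element $r$ is good with probability at least $1/2$. For fixed $c$ and a fixed good $r$, the indices $\alpha+\beta P_\tau(r)$ are pairwise independent, so the variances of the terms add. By the law of total variance, the independence of $c$ and $r$, and Claim \ref{claim:local},
\[
\Var(Z_{i+1}\mid\mathcal F_i)\ \ge\ \E_{c,r}\Var(Z_{i+1}\mid\mathcal F_i,c,r)\ \ge\ \frac12\sum_{\tau\in A_i}\E_c\Var_jY_\tau(j,c)\ \ge\ \frac{\epsilon_0}{24}\,Z_i.
\]
Lemma \ref{lem:martingale} with $\kappa=\epsilon_0/24$ now gives $\Pr[Z_H>0]\le336/(\epsilon_0H)$.
\end{proof}

\subsection{Varying the Model}

The proof of Lemma \ref{lem:line} covers several other conventions. The following remarks apply to both of our lower bounds.

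Part (b) of the lemma makes no use of the depot or the horizon, so the start and end of a route may be left free. The route in part (a) serves each customer at the left end of a window. Windows may therefore be shrunk to single instants, as in \cite{GKK}.

Our instances place many customers at one site, but this is not essential. Customers at a site $x$ can be moved to distinct points of $[x,x+\frac12]$. The route in part (a) has a spare unit of time at each stop, which suffices to sweep this interval and return. The inequality behind part (b) has more than $\frac12$ to spare.

\section{Minimizing the Number of Vehicles}\label{sec:fleet}

Lemma \ref{lem:no} already shows that $\Omega(H)$ vehicles are needed when the formula is unsatisfiable. We now gain another logarithmic factor by putting one more level on top of $\mathcal I$. This level follows the reduction from Label Cover to Set Cover of Lund and Yannakakis \cite{LY}. The obstacle is again that a customer has only one site, so different labels cannot be represented by different places. We use cyclic shifts to represent them by different times.

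\subsection{Preliminaries}

A \emph{Label Cover} instance consists of a bipartite multigraph with sides $U,W$ and edge set $\mathcal E$, label sets $\Sigma_U,\Sigma_W$, and a map $\pi_e:\Sigma_U\to\Sigma_W$ for each edge $e$. A labelling $\lambda$ satisfies $e=uw$ if $\pi_e(\lambda(u))=\lambda(w)$. We use the standard consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{AS,ALMSS,Raz}]\label{thm:lc}
Given a 3SAT formula of size $N$ and an integer $\ell\ge1$, one can construct in time $N^{O(\ell)}$ a Label Cover instance with label sets of size $2^{O(\ell)}$ and the following properties. If the formula is satisfiable, some labelling satisfies all edges. Otherwise, every labelling satisfies at most a $2^{-\ell}$ fraction of the edges.
\end{theorem}

For a finite set $R$, a \emph{rectangle} in $R^d$ is a set $R_1\times\dots\times R_d$ with every $R_i\subseteq R$. Its \emph{volume} is $\prod_i(|R_i|/|R|)$. The following theorem of Linial, Luby, Saks and Zuckerman keeps our reduction deterministic.

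\begin{theorem}[\cite{LLSZ}]\label{thm:rect}
Given $R$, $d$ and $\theta\in(0,1)$, one can construct deterministically, in time polynomial in $|R|d/\theta$, a subset of $R^d$ that meets every rectangle of volume at least $\theta$.
\end{theorem}

\subsection{The Reduction}

Fix a formula of size $N$ and an integer $H$ with $\log N\le H\le N$. Let $\mathcal I$, $\Omega$, $T(z,\omega)$ and $\delta$ be as in Section \ref{sec:reduction}, and put $K=\lceil H\log N\rceil$. Apply Theorem \ref{thm:lc} to the same formula with $\ell=\lceil\log(16K^2)\rceil$. Let $Q=\max\{|\Sigma_U|,|\Sigma_W|\}$ and regard both label sets as subsets of $\Z_Q$. By Theorem \ref{thm:rect}, construct a set
\[
\mathcal H\subseteq(\{0,1\}\times\Omega)^{\Sigma_W}
\]
that meets every rectangle of volume at least $4^{-K}$.

The new block instance $\mathcal J$ has depth $H+1$. Its first level has the slots $(U\cup W)\times\Z_Q$ and the digits $\Z_Q$. Its remaining levels have the slots and digits of $\mathcal I$. There is one customer for every choice of
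\[
c\in\Z_Q,\qquad z\in\{0,1,2\}^H,\qquad e=uw\in\mathcal E,\qquad y=(f_b,\omega_b)_{b\in\Sigma_W}\in\mathcal H.
\]
Its address is $(c,z)$, and its set of blocks is
\begin{equation}\label{eq:windows}
\bigcup_{a\in\Sigma_U:\ f_{\pi_e(a)}=0}\{(u,c-a)\}\times T(z,\omega_{\pi_e(a)})
\quad\cup\quad
\bigcup_{b\in\Sigma_W:\ f_b=1}\{(w,c-b)\}\times T(z,\omega_b).
\end{equation}
This set is nonempty: for any $a\in\Sigma_U$, either $a$ contributes to the first union or $\pi_e(a)$ contributes to the second. So every customer is served by some plan.

Given a plan for $\mathcal J$ and a first-level slot, the digits assigned to the blocks that extend this slot form a plan for $\mathcal I$. We call it the \emph{restriction} of the plan to the slot.

\begin{lemma}\label{lem:fleet-yes}
If the formula is satisfiable, then one plan serves every customer of $\mathcal J$.
\end{lemma}
\begin{proof}
Let $\lambda$ satisfy all edges. Give each first-level slot $(v,\sigma)$ the digit $\lambda(v)+\sigma$, and let every restriction be the plan from Lemma \ref{lem:yes}. Consider a customer $(c,z,e,y)$ with $e=uw$, and put $b=\lambda(w)=\pi_e(\lambda(u))$. If $f_b=0$, the set \eqref{eq:windows} contains $\{(u,c-\lambda(u))\}\times T(z,\omega_b)$. If $f_b=1$, it contains $\{(w,c-\lambda(w))\}\times T(z,\omega_b)$. In both cases the first-level slot has digit $c$, and its restriction serves $(z,T(z,\omega_b))$.
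\end{proof}

\subsection{Finding an Unserved Customer}

\begin{lemma}\label{lem:fleet-no}
If the formula is unsatisfiable and $t\le K/(4\delta)$, then any $t$ plans leave some customer of $\mathcal J$ unserved.
\end{lemma}
\begin{proof}
Let the plans be $\phi_1,\dots,\phi_t$. We choose the four parameters of an unserved customer in three steps.

\paragraph{The address.}
For an address $(c,z)$, a vertex $v\in U\cup W$ and a label $a$ of $v$, let $S(v,a)\subseteq\Omega$ be the set of all $\omega$ with the following property. Some plan $\phi_k$ gives the slot $(v,c-a)$ the digit $c$, and the restriction of $\phi_k$ to this slot serves $(z,T(z,\omega))$. Put
\[
p(v,a)=\frac{|S(v,a)|}{|\Omega|},\qquad \mu(v)=\sum_ap(v,a).
\]
These quantities depend on $(c,z)$.

Fix $v$ and $k$. At most $Q$ pairs $(c,a)$ satisfy $\phi_k(v,c-a)=c$, since such a pair is determined by $\sigma=c-a$. For each of these pairs, Lemma \ref{lem:no} shows that the restriction to $(v,c-a)$ serves at most a $\delta$ fraction of the pairs $(z,\omega)$. A union bound over the plans gives
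\[
\E_{c,z}\,\mu(v)\le t\cdot\frac1Q\cdot Q\delta=t\delta\le K/4.
\]
Hence we can fix $(c,z)$ so that the average of $\mu(u)+\mu(w)$ over the edges $uw\in\mathcal E$ is at most $K/2$. Call an edge \emph{light} if $\mu(u)+\mu(w)\le K$. At least half of the edges are light.

\paragraph{The edge.}
For an edge $e=uw$ and a label $b\in\Sigma_W$, let
\[
S_b^0=\bigcup_{a\in\pi_e^{-1}(b)}S(u,a),\qquad S_b^1=S(w,b).
\]
Let $g_b^0$ and $g_b^1$ be the densities of these sets in $\Omega$. Then
\begin{equation}\label{eq:densities}
g_b^0\le\sum_{a\in\pi_e^{-1}(b)}p(u,a),\qquad g_b^1=p(w,b).
\end{equation}
We claim that some light edge has $\min\{g_b^0,g_b^1\}<1/2$ for every $b$.

Suppose not, and label the vertices independently at random. A vertex $v$ with $\mu(v)\le K$ takes each label $a$ with probability at least $p(v,a)/K$. The other vertices are labelled arbitrarily. Every light edge has a label $b$ with $g_b^0,g_b^1\ge1/2$. By \eqref{eq:densities}, the edge is satisfied with probability at least $1/(4K^2)$. So the expected fraction of satisfied edges is at least $1/(8K^2)>2^{-\ell}$, contradicting Theorem \ref{thm:lc}. Fix an edge $e=uw$ as in the claim.

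\paragraph{The vector $y$.}
By \eqref{eq:windows}, the customer $(c,z,e,y)$ is unserved exactly when $\omega_b\notin S_b^{f_b}$ for every $b\in\Sigma_W$. This condition defines a rectangle in $(\{0,1\}\times\Omega)^{\Sigma_W}$. Its side in coordinate $b$ has density $1-(g_b^0+g_b^1)/2$. By the choice of the edge, $(g_b^0+g_b^1)/2\le3/4$. Since $1-x\ge\exp(-2x)$ on $[0,3/4]$, the volume of the rectangle is at least
\[
\exp\Bigl(-\sum_b(g_b^0+g_b^1)\Bigr)\ge\exp\bigl(-\mu(u)-\mu(w)\bigr)\ge\exp(-K)\ge4^{-K}.
\]
The rectangle therefore contains some $y\in\mathcal H$, and the customer $(c,z,e,y)$ is unserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fleet}]
We have $|\Omega|=q^{3H}=2^{O(K)}$ and $Q=K^{O(1)}$. Since $H\ge\log N$, we have $\log K=O(H)$, so the Label Cover instance has size $N^{O(\log K)}=2^{O(K)}$. Thus $\mathcal H$ and $\mathcal J$ can be constructed in time $2^{O(K)}$. Repeat customers if necessary so that $n\ge2^K$. This does not change the number of plans needed, and now $\log n=\Theta(K)$.

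Apply Lemma \ref{lem:line} with any constant $s$. All numbers are $2^{O(K)}=n^{O(1)}$, so the result is a line instance. If the formula is satisfiable, one route serves all customers by Lemma \ref{lem:fleet-yes}. Otherwise, by Lemma \ref{lem:fleet-no}, more than $K/(4\delta)=\Omega(HK)$ vehicles are needed, even at speed $s$. So an algorithm with ratio $o(HK)$ decides the formula for large $N$. An algorithm that works only under the promise also suffices, since we can stop it after its time bound and check its output.

For (a), take $H=\lceil(\log N)^{1/\epsilon}\rceil$. Then $K=O(H^{1+\epsilon})$, and $(\log n)^{2-\epsilon}=O(KH^{1-\epsilon^2})=o(HK)$.

For (b), take $H=\lceil N^\eta\rceil$ for a fixed $\eta\in(0,1)$. Then $\log\log n\ge\eta\log N$, so $\log^2n/\log\log n=O(HK/\eta)$.

In both cases the running time is bounded as in the proof of Theorem \ref{thm:orient}.
\end{proof}

\section{Future Directions}\label{sec:future}

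Our bounds determine the best quasi-polynomial-time ratios up to constant factors. For polynomial time a factor of $\log\log n$ remains open in both problems. Is there a polynomial-time $O(\log n/\log\log n)$-approximation for Orient-MTW, or is the ratio of \cite{BN} optimal? A proof of optimality would need a reduction that does not also apply to quasi-polynomial-time algorithms.

The dependence on the number $w$ of windows per customer is also unclear. Solving $w$ one-window instances separately loses a factor $w$ over the one-window case, while Theorem \ref{thm:orient}(a) gives a lower bound of $\Omega(\log w)$. Is $O(\log w)$ achievable when all windows have the same length?

Finally, with one window per customer, repeated use of the algorithm in \cite{ZX} minimizes the number of vehicles within a factor $O(\log^{3/2}n)$. We do not know whether the exponent $3/2$ is necessary. The level added in Section \ref{sec:fleet} relies on giving each customer many windows.

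\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:line}}\label{app:line}

\begin{proof}
Identify $X_i$ and $D_i$ with subsets of $\{0,\dots,M_i-1\}$. Define units of distance $u_i$ and units of time $v_i$ by
\[
u_L=8s,\qquad u_i=8sM_{i+1}^2u_{i+1}\quad(i<L),\qquad v_i=2M_iu_i.
\]
For an address $z$ and a block $\tau$ of depth $L$, put
\[
x(z)=\sum_{i=1}^Lz_iu_i,\qquad t(\tau)=v_1+\sum_{i=1}^L\tau_iv_i.
\]
The customer $(z,T)$ has site $x(z)$ and windows $[t(\tau),t(\tau)+1]$ for $\tau\in T$. The depot is at $0$, and the horizon is $B=8M_1^2u_1=8\prod_i(8sM_i^2)$.

For $i<L$ we have $M_{i+1}u_{i+1}\le u_i/8$ and $M_{i+1}v_{i+1}=u_i/(4s)\le v_i$. Downward induction on $i$ gives
\begin{equation}\label{eq:tail1}
\sum_{j\ge i}(M_j-1)u_j\le M_iu_i,\qquad \sum_{j\ge i}(M_j-1)v_j\le M_iv_i.
\end{equation}
Consequently, for all $1\le i\le L$,
\begin{equation}\label{eq:tail2}
\sum_{j>i}(M_j-1)u_j\le\frac{u_i}{8},\qquad \sum_{j>i}(M_j-1)v_j\le\frac{u_i}{4s}.
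\end{equation}
In particular, all sites lie in $[0,M_1u_1]$ and all times $t(\tau)$ lie in $[2M_1u_1,\,4M_1^2u_1]$.

For (a), let $\phi$ be a plan. For a block $\tau$ of depth $L$, let $z(\tau)$ be the address with digits $\phi(\tau_1\cdots\tau_i)$, $1\le i\le L$. The route takes the blocks of depth $L$ in lexicographic order and is at $x(z(\tau))$ at time $t(\tau)$. It clearly serves every customer that $\phi$ serves, so we only check that it is feasible.

Let $\tau'$ follow $\tau$, and suppose they first differ in position $i$. Then $z(\tau)$ and $z(\tau')$ agree before position $i$, so by \eqref{eq:tail1} their sites are at distance at most $M_iu_i$. By \eqref{eq:tail2} and $u_i\ge8$, the time available is
\[
t(\tau')-t(\tau)\ge v_i-u_i/4\ge M_iu_i+1.
\]
The bounds on sites and times above also leave enough time to reach the first site and to return from the last.

For (b), suppose the vehicle serves $(z,T)$ in the window of $\tau\in T$ and serves $(z',T')$ in the window of $\tau'\in T'$. Suppose $\tau$ and $\tau'$ agree in their first $i$ positions, where $i\ge1$. By \eqref{eq:tail2} and $u_i\ge8s$, the two moments of service differ by at most
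\[
\frac{u_i}{4s}+1\le\frac{3u_i}{8s}.
\]
Hence $|x(z)-x(z')|\le3u_i/8$. If $z$ and $z'$ first differed in a position $j\le i$, then \eqref{eq:tail2} would give $|x(z)-x(z')|\ge7u_j/8\ge7u_i/8$. So $z$ and $z'$ agree in their first $i$ positions.

We can now define the plan. Consider a block of depth $i$. If the vehicle serves some customer $(z,T)$ in the window of some $\tau\in T$ that has this block as a prefix, give the block the digit $z_i$. By the previous paragraph, this digit does not depend on the customer or on $\tau$. Give all other blocks arbitrary digits. This plan serves every customer that the vehicle serves.
\end{proof}

\subsection{Proof of Lemma \ref{lem:martingale}}\label{app:martingale}

\begin{proof}
Put $\gamma=\kappa/7$ and $h_i=1+\gamma(H-i)$, and define
\[
\Phi_i=\frac{Z_i}{Z_i+h_i}.
\]
We first show that $\E[\Phi_{i+1}\mid\mathcal F_i]\le\Phi_i$ whenever $i<H$ and $Z_i<h_i$. Write $x=Z_i$, $y=Z_{i+1}$ and $h=h_{i+1}$, so that $h\ge1$ and $h_i=h+\gamma$. Since $x$ is an integer smaller than $1+H/7$, we have $x\le H$, and hypothesis (iii) applies. Also $x<2h$, so $y+h\le3x+h\le7h$ by (i). Now use the identity
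\[
\frac{y}{y+h}=\frac{x}{x+h}+\frac{h(y-x)}{(x+h)^2}-\frac{h(y-x)^2}{(x+h)^2(y+h)}.
\]
The middle term has conditional expectation $0$ by (ii). By (iii) and $h/(y+h)\ge1/7$,
\[
\E[\Phi_{i+1}\mid\mathcal F_i]\le\frac{x}{x+h}-\frac{\gamma x}{(x+h)^2}
\le\frac{x}{x+h}-\frac{\gamma x}{(x+h)(x+h+\gamma)}=\frac{x}{x+h+\gamma}=\Phi_i.
\]

Let $\nu$ be the first $i$ with $Z_i\ge h_i$, or $H$ if there is none. The sequence $\Phi_{\min\{i,\nu\}}$ is a supermartingale, so $\E\,\Phi_\nu\le\Phi_0=1/(2+\gamma H)$. If $Z_H>0$, then $Z_H\ge1=h_H$. In that case $Z_\nu\ge h_\nu$, and so $\Phi_\nu\ge1/2$. Markov's inequality gives
\[
\Pr[Z_H>0]\le\frac{2}{2+\gamma H}\le\frac{14}{\kappa H}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
We follow Chekuri and P\'al \cite{CP}. A \emph{leg} to a customer goes directly from the current position to the customer's site and waits for the earliest moment in one of the customer's windows. The leg is feasible if such a moment exists. Starting earlier keeps a leg feasible and does not delay its end. By the triangle inequality, an optimal route may be taken to consist of legs to distinct customers followed by the return to the depot.

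Fix an integer $a\ge2$. The procedure $\mathrm{Search}(i,x,\theta,S)$ returns a list of feasible sequences of legs that start from site $x$ at time $\theta$. The \emph{gain} of a sequence is the number of distinct customers outside $S$ to which it has a leg.

For $i=0$, the list consists of all feasible single legs. For $i>0$, the procedure forms every concatenation $R_1\cdots R_k$ with $1\le k\le a$ in which $R_l$ is on the list $\mathrm{Search}(i-1,x_l,\theta_l,S_l)$. Here $x_l$ and $\theta_l$ are the place and time at which $R_1\cdots R_{l-1}$ ends, and $S_l$ consists of $S$ and the customers of $R_1\cdots R_{l-1}$. For each last customer and each value of the gain, the procedure keeps one concatenation that ends earliest. Every list has at most $n(n+1)$ entries, so a call with parameter $i$ leads to $n^{O(ai)}$ calls in total.

We prove the following by induction on $i$. Let $P$ be a nonempty sequence of at most $a^i$ legs to distinct customers that is feasible from $x$ at some time $\theta'\ge\theta$. Identify $P$ with its set of customers. Then $\mathrm{Search}(i,x,\theta,S)$ contains a sequence that has the same last customer as $P$, ends no later than $P$, and has gain at least $|P\setminus S|/(i+1)$.

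The case $i=0$ is clear. For $i>0$, cut $P$ into consecutive nonempty pieces $P_1,\dots,P_k$, where $k\le a$ and each piece has at most $a^{i-1}$ legs. By induction we can choose $R_1,\dots,R_k$ in turn so that $R_l$ ends at the last customer of $P_l$, ends no later than $P_l$ does, and gains at least $|P_l\setminus S_l|/i$ customers outside $S_l$. Let $g$ be the gain of the concatenation. The sets $S_l$ together contain at most $g$ customers outside $S$, and the pieces $P_l$ are disjoint. Thus $g\ge(|P\setminus S|-g)/i$, which is the required bound. The procedure keeps this concatenation or one with the same last customer and gain that ends no later.

Now take $a=\max\{2,\lceil\log n\rceil\}$ and $d=\lceil\log_an\rceil$. Call $\mathrm{Search}$ with parameter $d$ from the depot at time $0$ with $S=\emptyset$. Among the sequences from which the depot can be reached by time $B$, return one of largest gain, or stay at the depot if there is none. The ratio is $\rho=d+1=O(\log n/\log\log n)$. The running time is $n^{O(\log^2n)}$ times a polynomial in the input size.

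For Fleet-MTW, run this algorithm repeatedly on the customers not yet served. If $k$ routes suffice, each run serves at least a $1/(\rho k)$ fraction of them. All customers are therefore served after $O(\rho k\log n)$ runs.
\end{proof}

\end{document}
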